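\documentclass[11pt]{amsart}
\usepackage[a4paper,text={14.5cm,23cm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Dl}{\mathcal{D}}
\newcommand{\Zl}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
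\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dist}{dist}

\title{The involution length in the plane Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an arbitrary field, a plane Cremona transformation of degree $d$ is a product of $O(\sqrt d)$ involutions. For every field this order of growth is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field. An element $f$ of the plane Cremona group $\Bir_\kk(\PP^2)$ is given by three coprime homogeneous polynomials, whose common degree is denoted by $\deg f$. S.~Lamy and J.~Schneider \cite[Theorem 1.1]{LS} proved that if $\kk$ is perfect, then every such $f$ is a product of involutions. One then wants to know how many involutions are needed. Write $\inv(f)$ for the least number of involutions in $\Bir_\kk(\PP^2)$ with product $f$, a priori possibly infinite, and set
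\[
I_\kk(d)=\sup\{\inv(f)\mid f\in\Bir_\kk(\PP^2),\ \deg f\le d\}.
\]
Our main result determines this function up to absolute constants, with no assumption on the field.

\begin{theorem}\label{t:main}
There is a constant $\gamma$ such that for every field $\kk$ and every $d\ge1$,
\[
\frac{\sqrt d}{36}-2\ \le\ I_\kk(d)\ \le\ \gamma\sqrt d .
\]
For infinite fields one can take $\gamma=12000$.
\end{theorem}

We have not tried to optimize the constants. For finite fields our $\gamma$ is independent of the field, but it comes from a compactness argument and is not explicit.

The lower bound survives if one enlarges the field or the set of allowed factors:

\begin{theorem}\label{t:lower}
Let $\kk_0$ be a prime field. For each $n\ge1$ there is $f_n\in\Bir_{\kk_0}(\PP^2)$ of degree $36n^2+1$ with the following properties, over any extension of $\kk_0$.
\begin{enumerate}
\item If $f_n$ is a product of $N$ involutions, then $N\ge n/6-1$.
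\item If $f_n$ is a product of $N$ maps, each of which has finite order or is a commutator, then $N\ge n/24-1$.
\end{enumerate}
\end{theorem}

The best earlier upper bound that we know of is $I_{\mathbf C}(d)\le10d-2$, due to J.~D\'eserti \cite[Theorem 4.10]{Deserti}. The theorem of \cite{LS} gives no estimate, and neither does its extension to separably closed fields of characteristic at least $3$ by F.~Bernasconi, A.~Fanelli, J.~Schneider and S.~Zimmermann \cite[Theorem G]{BFSZ}. In the opposite direction, the quasimorphisms of \cite{BestvinaFujiwara}, applied to the hyperbolic action studied in \cite{Lonjou}, detect loxodromic elements, and so can only give a lower bound of order $\log d$.

Over an algebraically closed field, J.~Blanc and J.-P.~Furter \cite{BlancFurter} computed the length of a map with respect to Jonqui\`eres transformations. The square root of the degree appears in their work for Halphen twists. This says nothing about involutions, since a translation on an elliptic fibration with a section is a product of two of them, whatever its degree.

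The proof of the upper bound has two parts. In Section \ref{sec:links} we improve the Noether--Fano inequality by a term of order $\sqrt d$. It follows that the Sarkisov algorithm stops after $O(\sqrt d)$ steps, if consecutive elementary transformations of a conic bundle count as one step. We then show that each step costs a bounded number of involutions. For conic bundles this is done in Section \ref{sec:fibrations}. As in \cite{LS} we use the automorphism group of the generic fiber, but we apply Riemann--Roch to a quaternion order instead of studying the action on the base. The other links are treated in Section \ref{sec:delPezzo}. There we follow the idea of \cite{LS} of blowing up extra points to produce Geiser involutions, and we prove the general position statements needed over imperfect fields. The theorem of \cite{LS} itself is used only for finite fields.

Section \ref{sec:lower} contains the lower bound. We integrate an invariant $1$-form on the infinite-dimensional hyperbolic space of the Cremona group \cite{Cantat}, in the manner of J.~Barge and \'E.~Ghys \cite{BargeGhys}; compare also \cite{HullOsin}. The form is supported in the horoballs attached to nine points on a cubic, chosen so that no symmetry reverses the translations.

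\section{Sarkisov links}\label{sec:links}

The aim of this section is Proposition \ref{p:chain}, which bounds the number of steps in the Sarkisov algorithm of \cite{Corti,Iskovskikh}. The list of links is due to Iskovskikh \cite{Iskovskikh} for perfect fields, and is studied over arbitrary fields in \cite{BFSZ}. We include a short derivation of the part that we use.

\subsection{Models}

Set $G=\Bir_\kk(\PP^2)$. A \emph{model} is a regular projective surface $X$ over $\kk$ with a birational map $X\rat\PP^2$. Two models are identified if the induced map between them is an isomorphism. The group $G$ acts on models. It also acts by isometries on the direct limit $\Zl$ of their Picard groups under pull-back, and we view each $\Pic X$ inside $\Zl$. A model is determined by any of its ample classes.

A \emph{plane} is a model $P$ isomorphic to $\PP^2$, and $\ell_P$ is the class of its lines. We write $\ell$ for the class of lines on $\PP^2$ itself. The group $G$ is transitive on planes, and $\deg f=\ell\cdot f\ell$.

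Curves are integral, intersection numbers are computed over $\kk$, and an \emph{$n$-point} is a closed point of degree $n$. A model is \emph{del Pezzo} if $-K$ is ample. We use the following standard facts; see \cite{Lipman,Tanaka} and \cite[\S\S2--3]{BFSZ}.

\begin{itemize}
\item Any two models are dominated by a third one, through blow-ups of closed points. The exceptional curve $E\simeq\PP^1_{\kk(x)}$ over an $n$-point $x$ satisfies $E^2=K\cdot E=-n$. \emph{It has no rational point if $n>1$.} Every curve with $E^2<0$ and $K\cdot E<0$ is such an exceptional curve.
\item A model has a rational point, and $H^1(\Ol)=H^2(\Ol)=0$. Its Picard group is a lattice, for which the Riemann--Roch and Hodge index theorems hold. In particular, if $K^2>0$ there are only finitely many curves with given $K\cdot C$ and given $C^2<0$.
\item For a curve $C$, the number $c(C)=[H^0(\Ol_C):\kk]$ divides $C\cdot D$ for every divisor $D$. If $H^1(\Ol_C)=0$, or equivalently $C^2+K\cdot C<0$, then $C^2+K\cdot C=-2c(C)$.
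\item A del Pezzo model of Picard rank $2$ has two extremal contractions. Each one either contracts an exceptional curve or is a conic bundle.
\end{itemize}
Here a \emph{conic bundle} is a model of Picard rank $2$ with a morphism $\pi$ onto $\PP^1$ whose fibers are integral plane conics. We write $F=\pi^*\Ol(1)$, so that $K\cdot F=-2$.

\begin{lemma}\label{l:point}
Let $Y$ be a del Pezzo model with $\kappa=K_Y^2\ge3$, and let $Z\to Y$ be the blow-up of a rational point, with exceptional curve $e$. Then $-K_Z$ is nef. Let $C$ be a curve with $K_Z\cdot C=0$, and write $C=C_0-me$ where $C_0$ is its image in $Y$. Then $m=c(C)=-K_Y\cdot C_0$, and one of the following holds:
\[
\text{\rm(i) } m=1,\ C_0^2=-1;\qquad
\text{\rm(ii) } m=2,\ C_0^2=0;\qquad
\text{\rm(iii) } m=\kappa=3,\ C_0=-K_Y.
\]
\end{lemma}

\begin{proof}
Let $C=C_0-me$ be a curve with $j=K_Z\cdot C\ge0$. Put $a=-K_Y\cdot C_0>0$ and $c=c(C)$. Then $m=a+j$, and $c$ divides $a$.

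If $j=0$, then $C^2<0$ by the Hodge index theorem. If $j>0$, take an effective anticanonical divisor, which exists by Riemann--Roch. It contains $C$, and is not equal to $C$ since $K_Z^2>0$. Hence $h^1(\Ol_C)=h^0(K_Z+C)=0$. In both cases $C^2=-2c-j$, and the Hodge index theorem on $Y$ gives
\[
(a+j)^2-j-2c=C_0^2\le a^2/\kappa .
\]
For $j>0$ the left side is at least $a^2$, which is absurd. So $j=0$ and $a^2(1-1/\kappa)\le2c\le2a$. This forces $a=c\le3$. If $a=3$, then $\kappa=3$ and equality holds in the Hodge inequality, so $C_0=-K_Y$.
\end{proof}

The next lemma provides the Geiser and Bertini involutions.

\begin{lemma}\label{l:geiser}
Let $Z$ be a model such that $-K$ is nef, $\kappa=K^2\in\{1,2\}$, and $|-K|$ has an integral member. Let $D\in\Pic Z$ be orthogonal to all $K$-trivial curves, and not proportional to $K$. Then there is an involution $\sigma\in\Aut(Z)$ with
\[
\sigma D=-D+\frac{2\,D\cdot K}{\kappa}\,K .
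\]
\end{lemma}

\begin{proof}
An integral $\Gamma\in|-K|$ has $H^0(\Ol_\Gamma)=\kk$ and trivial dualizing sheaf. So a line bundle $M$ of degree $n\ge1$ on $\Gamma$ has $h^1=0$ and $h^0=n$. If $n\ge2$ it has no base point. Indeed a base point $x$ would give $H^1(\mathfrak m_xM)\ne0$, hence by duality an injection $\mathfrak m_xM\to\Ol_\Gamma$, whereas $h^0(\mathfrak m_xM)=n>1$.

Restricting to $\Gamma$ and using $H^1(\Ol_Z)=0$, we obtain a morphism $\psi$ of degree $2$ as follows. If $\kappa=2$, then $|-K|$ is free and maps $Z$ onto $\PP^2$. If $\kappa=1$, then $h^0(-K)=2$, $h^1(-K)=0$ and $h^0(-2K)=4$, and $|-2K|$ is free and maps $Z$ onto a quadric cone. The curves contracted by $\psi$ are the $K$-trivial ones, so $Z$ is the minimal resolution of the Stein factorization of $\psi$.

If $\psi$ is separable, its deck transformation $\sigma$ is therefore an automorphism of $Z$. If not, put $\sigma=\mathrm{id}$. In both cases $D+\sigma D-\psi^*\psi_*D$ is a rational combination of contracted curves. It is orthogonal to each of them, so it vanishes. Since $\psi^*\psi_*D\in\Q K$, intersecting with $K$ gives the formula. Finally $\sigma\ne\mathrm{id}$, because $D\notin\Q K$.
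\end{proof}

\subsection{The list of links}

A model of Picard rank $1$ with ample generator $A$ has \emph{type} $\Dl_9$, $\Dl_8$, $\Dl_6$ or $\Dl_5$ if $(A^2,-K)$ equals respectively
\[
(1,3A),\quad(2,2A),\quad(6,A)\quad\text{or}\quad(5,A).
\]
A conic bundle has type $\Cl_8$ if it is a Hirzebruch surface. It has type $\Cl_\kappa$, for $\kappa=5,6$, if $K^2=\kappa$ and its Picard group is $\Z K\oplus\Z F$. Models of these seven types are called \emph{standard}.

A model of type $\Dl_9$ is a plane. Indeed $h^0(A)\ge3$, the members of $|A|$ are integral, and two of them meet transversally at a rational point. By adjunction they are isomorphic to $\PP^1_\kk$. As $H^1(\Ol)=0$, the system $|A|$ defines a finite birational morphism onto $\PP^2$.

By a \emph{link} we mean the passage from one extremal contraction of a del Pezzo model $Y$ of Picard rank $2$ to the other. Its two \emph{ends} are models of rank $1$ or conic bundle structures on $Y$, and $Y$ is its \emph{middle surface}. So a link from a model $X$ of rank $1$ starts with the blow-up of an $n$-point, and we denote by $E$ the exceptional curve. By Lemma \ref{l:point}, every rational point of a standard model of rank $1$ gives a link. A conic bundle is the end of a link exactly when it is del Pezzo, and this link is unique.

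\begin{table}[ht]
\[
\begin{array}{cccccc}
\toprule
X&n&X'&A'\text{ or }F&E'&n'\\
\midrule
\Dl_9&1&\F_1&F=A-E&&\\
\Dl_9&2&\Dl_8&2A-E&A-E&1\\
\Dl_9&3&\Dl_9&2A-E&3A-2E&3\\
\Dl_9&4&\Cl_5&F=2A-E&&\\
\Dl_9&5&\Dl_5&5A-2E&2A-E&1\\
\Dl_9&6&\Dl_9&5A-2E&12A-5E&6\\
\midrule
\Dl_8&1&\Dl_9&A-E&A-2E&2\\
\Dl_8&2&\Cl_6&F=A-E&&\\
\Dl_8&3&\Dl_6&3A-2E&A-E&1\\
\Dl_8&4&\Dl_8&3A-2E&4A-3E&4\\
\Dl_8&5&\Dl_5&5A-3E&3A-2E&2\\
\midrule
\Dl_6&1&\Dl_8&A-2E&A-3E&3\\
\Dl_6&2&\Dl_6&2A-3E&A-2E&2\\
\Dl_6&3&\Dl_6&3A-4E&2A-3E&3\\
\midrule
\Dl_5&1&\Dl_9&A-2E&2A-5E&5\\
\Dl_5&2&\Dl_8&2A-3E&3A-5E&5\\
\midrule
\Cl_5&&\Dl_9&-K-F&-2K-3F&4\\
\Cl_6&&\Dl_8&-K-F&-K-2F&2\\
\bottomrule
\end{array}
\]
\caption{Links from $X$ to $X'$. If $X'$ has rank $1$, its ample generator is $A'$, and $Y\to X'$ contracts $E'$ onto an $n'$-point.}\label{tab:links}
\end{table}

\begin{proposition}\label{p:links}
Consider a link from a standard model $X$ to $X'$, with middle surface $Y$. Then $X'$ is standard, and one of the following holds.
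\begin{enumerate}
\item $K_Y^2\le2$, and $X'=\sigma X$ for an involution $\sigma\in G$.
\item The link is the contraction $\F_1\to\PP^2$, or the change of fibration on $\F_0$.
\item The link is described by a row of Table \ref{tab:links}.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $K_Y^2\le2$, so that $X$ has rank $1$ and $n\ge3$. We claim that all members of $|-K_Y|$ are integral. Otherwise $K_Y^2=2$ and $-K_Y=C+C'$, for two curves of anticanonical degree $1$. Their squares are odd and at most $1/2$, hence negative. Both curves differ from $E$, so both span the other extremal ray. Then $C=C'$ and $K_Y^2<0$, which is absurd. Lemma \ref{l:geiser} with $D=E$ now gives an involution exchanging the two contractions.

The only del Pezzo Hirzebruch surfaces are $\F_0$ and $\F_1$, and the first row of the table is clear. Each remaining pair $(X,n)$ corresponds to another row. Let $R$ be the class $E'$ of this row, or the class $F$ if there is no $E'$, and put $s=-K_Y\cdot R$. One checks that $R$ is primitive, that $R\cdot\Pic Y\subset s\Z$, and that $R^2=-s=-n'$, respectively $R^2=0$ and $s=2$. By Riemann--Roch, $R$ is effective.

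Suppose that $R\cdot C<0$ for a curve $C$. Then $C$ is an exceptional curve, and $R=aC+R'$ with $R'$ effective and not containing $C$. We have
\[
-s\ \ge\ R\cdot C\ \ge\ aC^2\ =\ aK_Y\cdot C\ \ge\ K_Y\cdot R\ =\ -s .
\]
Thus $R'=0$ and $R=C$. This shows that $E'$ is the class of an exceptional curve, and that $F$ is nef, hence is the class of a conic bundle. In the first case, $(A',E')$ is an orthogonal basis of $\Pic Y$ and $K_{X'}=K_Y-E'$, which gives the type of $X'$. In the second case $A=-K_Y-F$, so $\Pic Y=\Z K_Y\oplus\Z F$.
\end{proof}

Let $\pi\colon X\to\PP^1$ be a conic bundle, and $x$ an $n$-point on a smooth fiber such that $\kk(x)=\kk(\pi(x))$. The \emph{elementary transformation} at $x$, said to have \emph{degree} $n$, blows up $x$ and contracts the strict transform $E'$ of the fiber. For the resulting conic bundle $X'$ we have
\begin{equation}\label{eq:elm}
E+E'=nF,\qquad -K_{X'}=-K_X+nF-2E .
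\end{equation}
If $X$ is standard, then $X'$ is standard of the same type.

\subsection{Counting the links}

Fix a plane $P'$, and let $H=\ell_{P'}$. On a model $X$ the net of lines of $P'$ has a nef class $H_X$. If $X$ is standard we write
\[
H_X=-\mu K_X-\beta F,
\]
with $\beta=0$ if $X$ has rank $1$. For a conic bundle $2\mu=H\cdot F$ is a positive integer. So in all cases $\mu\ge1/2$, unless $X=P'$. The classical Noether--Fano inequality is the following statement with $\eps>0$ as its only conclusion.

\begin{lemma}\label{l:noether}
Let $X\ne P'$ be a standard model.
\begin{enumerate}
\item If $X$ has rank $1$, the net has multiplicity $\mu+\eps$ at some closed point of $X$, with $\eps\ge\sqrt\mu/54$.
\item If $X$ is a conic bundle and the net has multiplicity at most $\mu$ at all closed points of $X$, then $\eps:=\beta$ satisfies $\eps\ge\sqrt\mu/54$.
\end{enumerate}
\end{lemma}

\begin{proof}
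Let $\kappa=K_X^2$. List the multiplicities $m_i$ of the base points, including the infinitely near ones, an $n$-point being listed $n$ times. The largest one is attained at a point of $X$. On a resolution $H\cdot K=-3$ and $H^2=1$, so
\[
\sum m_i=\mu\kappa-2\beta-3,\qquad\sum m_i^2=\mu^2\kappa-4\mu\beta-1 .
\]
Consequently
\begin{equation}\label{eq:noether}
\sum m_i(\mu-m_i)=2\mu\beta-3\mu+1,\qquad
\sum(m_i^2-2\mu m_i)=-\mu^2\kappa+6\mu-1 .
\end{equation}
In case (1), let $\eps$ be the maximum of $0$ and of the numbers $m_i-\mu$. Put $r_i=m_i-\mu$ if $m_i>\mu/2$, and $r_i=m_i$ otherwise. Let $s$ be the number of indices of the first kind, and $T=\sum|r_i|$. The first identity in \eqref{eq:noether} and the inequality $1\le2\mu$ give
\[
\frac\mu2\,T\le\sum|m_i(\mu-m_i)|\le2\mu\beta-\mu+2\sum_{m_i>\mu}m_i(m_i-\mu).
\]
In case (1) we have $\sum m_i\le9\mu$, and obtain $T\le36\eps-2$. In case (2) we obtain $T\le4\beta-2$. In both cases $\beta\ge0$ and $0\le T+2\beta\le36\eps-2$. Hence $\eps\ge1/18$ and
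\[
T+2\beta+3\le54\eps .
\]

It remains to see that $T+2\beta+3\ge\sqrt\mu$. If $s<\kappa$, then
\[
\mu\le(\kappa-s)\mu=\sum r_i+2\beta+3\le T+2\beta+3,
\]
so $T+2\beta+3\ge\max(\mu,3)\ge\sqrt\mu$. If $s\ge\kappa$, we combine the second identity in \eqref{eq:noether} with $\sum(m_i^2-2\mu m_i)\le\sum r_i^2-s\mu^2$, and get
\[
T^2\ge\sum r_i^2\ge(s-\kappa)\mu^2+6\mu-1\ge\mu.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:chain}
Let $P,P'$ be planes with $\ell_P\cdot\ell_{P'}=d$. There are standard del Pezzo models $P=X_0,X_1,\dots,X_r=P'$, with $r\le750\sqrt d$, such that each $X_{i+1}$ is obtained from $X_i$ by a link or by a sequence of elementary transformations.
\end{proposition}

\begin{proof}
We start from $P$, where $\mu=d/3$. Suppose that we have reached a standard model $X\ne P'$.

If $X$ has rank $1$, let $Y$ be the blow-up of the point given by Lemma \ref{l:noether}, and put $R=E$. Then
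\begin{equation}\label{eq:HY}
-\mu K_Y=H_Y+\eps R .
\end{equation}
This class is positive on $E$. It is also positive on any other curve $C$. Otherwise $H_Y\cdot C=E\cdot C=0$, so $H_X\cdot C=0$, although $H_X$ is ample on $X$. Being an effective $\Q$-divisor, it then has positive square, and $Y$ is del Pezzo.

If $X$ is a conic bundle, suppose first that a closed point $x$ has multiplicity $m>\mu$. Let $v=\pi(x)$ have degree $n$, and let $\nu$ be the multiplicity of the fiber $X_v$ at $x$. Intersecting the net with $X_v$ gives
\[
m\nu\,[\kk(x):\kk(v)]\le2\mu .
\]
So $x$ is a smooth $\kk(v)$-rational point of the integral conic $X_v$, which is therefore smooth. By \eqref{eq:elm}, the elementary transformation at $x$ preserves $\mu$ and increases $\beta$ by $n(m-\mu)$. It thus decreases the non-negative integer $\sum m_i=\mu\kappa-2\beta-3$. After finitely many such transformations we reach a conic bundle $Y$ as in Lemma \ref{l:noether}(2). Then \eqref{eq:HY} holds with $R=F$. The classes $H_Y$ and $F$ are nef and not proportional, and $Y$ has rank $2$, so $Y$ is del Pezzo.

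In both cases we perform the link with middle surface $Y$, and reach a standard model $X'$. Let $N$ be its ample generator if it has rank $1$, and its fiber class otherwise. Then $R\cdot N\ge1$ and $0<-K_Y\cdot N\le6$. The new value of $\mu$ is
\[
\mu'=\frac{H_Y\cdot N}{-K_Y\cdot N}\le\mu-\frac\eps6\le\mu-\frac{\sqrt\mu}{324}.
\]
Hence $\sqrt{\mu'}\le\sqrt\mu-1/648$, and we reach $P'$ after at most $648\sqrt{d/3}\le375\sqrt d$ links. Each link is preceded by at most one sequence of elementary transformations.
\end{proof}

\section{Maps preserving a fibration}\label{sec:fibrations}

In this section we deal with sequences of elementary transformations, whose length and degrees are not bounded. For two planes $P,P'$, let $\dist(P,P')$ be the least number of involutions whose product sends $P$ to $P'$. This is a $G$-invariant distance, a priori possibly infinite.

\subsection{Pencils of lines}

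We start with a classical fact.

\begin{lemma}\label{l:two}
Let $B$ be a quaternion algebra over a field $\kk'$. Every element of $B^\times/\kk'^\times$ is a product of at most two involutions.
\end{lemma}

\begin{proof}
In $\PGL_2(\kk')$, a non-trivial element is conjugate to a companion matrix, that is, to a map $z\mapsto a+b/z$. This is the composition of $z\mapsto-b/z$ and $z\mapsto a-z$. If $B$ is a division algebra and $g\in B^\times$, linear algebra gives $u\ne0$ such that $u$ and $gu$ have reduced trace zero. Their squares are scalars, and $g=(gu)u^{-1}$.
\end{proof}

A \emph{ruling} of a plane $P$ is a class $\ell_P-e$, where $e$ is the exceptional curve over a rational point of $P$. It determines the subfield $\kk(t)\subset\kk(\PP^2)$ given by the projection from this point. Any generator $t$ of this subfield is part of a system $(t,u)$ of affine coordinates on $P$.

\begin{lemma}\label{l:rulings}
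Let $P,P'$ be planes.
\begin{enumerate}
\item If they have a common ruling, then $\dist(P,P')\le2$.
\item If they have rulings $R,R'$ with $R\cdot R'=1$, then $\dist(P,P')\le4$.
\item If $\kk$ is infinite and $\ell_P\cdot\ell_{P'}=2$, then $\dist(P,P')\le4$.
\item For every $f\in G$ we have $\inv(f)\le\dist(\PP^2,f\PP^2)+5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The planes have affine coordinates $(t,u)$ and $(t,u')$. So they differ by an element of $\PGL_2(\kk(t))$, and Lemma \ref{l:two} applies.

(2) The two projections define a birational map $(t,t')$ to $\PP^1\times\PP^1$. Both $R$ and $R'$ are rulings of the plane with affine coordinates $(t,t')$.

(3) Choose a rational point where $P\rat P'$ is a local isomorphism, and apply (2) to $\ell_P-e$ and $\ell_{P'}-e$.

(4) Two distinct rational points are exchanged by a linear involution. So up to one involution, an element of $\PGL_3(\kk)$ fixes $[0:1:0]$, and then lies in $\PGL_2(\kk(x))\rtimes\PGL_2(\kk)$. By Lemma \ref{l:two}, every element of $\PGL_3(\kk)$ is a product of at most five involutions.
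\end{proof}

\subsection{Conic bundles and quaternion orders}

\begin{proposition}\label{p:conic}
Let $X$ be a conic bundle of type $\Cl_5$ or $\Cl_6$. Let $X'$ be obtained from $X$ by elementary transformations whose degrees add up to an even number $2r$. Then $X'=gX$ as conic bundles, where $g\in G$ is a product of at most two involutions.
\end{proposition}

\begin{proof}
We may assume $r>0$, so the generic fiber is smooth. The relative anticanonical embedding realizes $X$ as the zero locus of a quadratic form $q\colon V\to L$, where $V$ and $L$ are vector bundles of ranks $3$ and $1$ on $\PP^1$. Adjunction in the bundle of lines of $V$ gives $K_X^2=8+2\deg V-3\deg L$.

Let $\Al$ be the sheaf of even Clifford algebras of $q$; see \cite[Chapter 22]{Voight}. It is locally free of rank $4$, and $\Al/\Ol\simeq\Lambda^2V\otimes L^{-1}$. Therefore
\[
\chi(\Al)=4+2\deg V-3\deg L=K_X^2-4>0 .
\]
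The generic stalk of $\Al$ is the quaternion algebra $B$ over $\kk(t)$ associated with the generic fiber of $X$. The group $B^\times/\kk(t)^\times$, acting on $V\otimes\kk(t)$ by conjugation in the Clifford algebra, is the automorphism group of this fiber. Since $F\cdot\Pic X=2\Z$, the fibration has no section, and $B$ is a division algebra.

For a closed point $v\in\PP^1$, let $\Ol_v$, $V_v$ and $\Al_v$ denote the completed stalks. A unit of $\Al_v$ preserves $V_v$, because $V_v$ is saturated in the odd part of its Clifford algebra. So it induces an automorphism of $X$ over $\Ol_v$.

Let $n_v$ be the number of our elementary transformations that take place over $v$, so that $\sum n_v\deg v=2r$. If $n_v>0$, the fiber $X_v$ is smooth and has a $\kk(v)$-point. By Hensel's lemma $\Al_v=\End(M_v)$ for a free $\Ol_v$-module $M_v$ of rank $2$, and over $\Ol_v$ the surface $X$ is the scheme $\PP(M_v)$ of lines in $M_v$, with its natural action. An elementary transformation replaces a lattice by a sublattice of colength $1$. So over $\Ol_v$ we have $X'=\PP(M'_v)$, where $M'_v\subset M_v$ has colength $n_v$.

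Let $\mathcal I\subset\Al$ be the subsheaf defined by the conditions $gM_v\subset M'_v$ at these points. Then $\dim_\kk\Al/\mathcal I=\sum2n_v\deg v=4r$, and
\[
\chi(\mathcal I(r))=\chi(\Al)+4r-4r>0 .
\]
Let $g$ be a non-zero section of $\mathcal I(r)$. Since $B$ is a division algebra, the reduced norm of $g$ is a non-zero section of $\Ol(2r)$. It vanishes on the divisor $\sum n_vv$, which has degree $2r$, so this is exactly its divisor of zeros. After trivializing $\Ol(r)$ locally, we conclude that $gM_v=M'_v$ if $n_v>0$, and that $g\in\Al_v^\times$ otherwise. Thus the class of $g$ in $B^\times/\kk(t)^\times$ extends to an isomorphism $X\to X'$ over $\PP^1$. We conclude by Lemma \ref{l:two}.
\end{proof}

\section{Links between del Pezzo surfaces}\label{sec:delPezzo}

Here we attach some planes to each model in Proposition \ref{p:chain}, and bound the distance between the planes attached to consecutive models. Five of the links require auxiliary points in general position, which are constructed in \S\ref{sec:general}. The upper bound of Theorem \ref{t:main} follows in \S\ref{sec:upper}.

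\subsection{Nearby planes}

Let $X$ be a standard del Pezzo model. The letters $e,e',e_i$ denote exceptional curves over rational points. We define the planes \emph{near} $X$ as follows.
\begin{itemize}
\item If $X$ is a plane, we take $X$ itself.
\item If $X$ has type $\Dl_8$ or $\Dl_5$, we take the ends of the links at rational points. Their classes of lines are $A-e$ and $A-2e$ respectively.
\item If $X$ has type $\Dl_6$, the link at a rational point leads to a model of type $\Dl_8$ with ample generator $A-2e$. We take the planes near all these models.
\item If $X$ is $\F_1$, or has type $\Cl_5$ or $\Cl_6$, we take the planes near the other end of its link.
\item If $X$ is $\F_0$, we blow up a rational point and contract the two fibers through it. Both fibrations of $\F_0$ are rulings of the resulting plane.
\end{itemize}
There is always at least one plane near $X$. We shall use repeatedly that a rational point never lies on an exceptional curve over an $n$-point with $n>1$.

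\begin{lemma}\label{l:near}
If $\kk$ is infinite, two planes near the same model are at distance at most $12$.
\end{lemma}

\begin{proof}
We use Lemma \ref{l:rulings}. The case of $\F_0$ is clear. Let $e,e'$ correspond to distinct rational points of $X$.

In type $\Dl_8$ we have $(A-e)\cdot(A-e')=2$, so the distance is at most $4$.

In type $\Dl_5$ the two planes have rulings $A-2e-e'$ and $A-e-2e'$, whose product is $1$. The distance is again at most $4$.

In type $\Dl_6$, the classes $A-2e-e'$ and $A-e-2e'$ are classes of lines on planes near the two models of type $\Dl_8$. Their product is $2$, so the distance is at most $4+4+4$.

The remaining cases reduce to these by definition.
\end{proof}

\subsection{General position}\label{sec:general}

We name a link from Table \ref{tab:links} by the pair formed by the type of $X$ and the number $n$.

\begin{lemma}\label{l:general}
Assume that $\kk$ is infinite. Let $Y$ be the middle surface of one of the links
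\[
(\Dl_9,6),\ (\Dl_8,5),\ (\Dl_6,3)\quad(K_Y^2=3),\qquad
(\Dl_8,4),\ (\Dl_6,2)\quad(K_Y^2=4).
\]
There is a blow-up $Z\to Y$ of $K_Y^2-2$ distinct rational points such that:
\begin{enumerate}
\item $-K_Z$ is nef. If $K_Y^2=3$ there is no $K_Z$-trivial curve. If $K_Y^2=4$ there is at most one, and its class is $-K_Y-2e_1-2e_2$.
\item $|-K_Z|$ has an integral member.
\end{enumerate}
\end{lemma}

\begin{proof}
Rational points are Zariski dense on any model, even after extending scalars. So a general rational point avoids case (i) of Lemma \ref{l:point}, over $\kk$ and also over a separable closure $\kk^s$. The intersection forms on the five lattices $\Pic Y$ are
\[
x^2-6y^2,\quad2x^2-5y^2,\quad6x^2-3y^2,\quad2x^2-4y^2,\quad6x^2-2y^2 .
\]
They are anisotropic, so case (ii) does not occur on $Y$.

\emph{Proof of (1) when $K_Y^2=4$.} The blow-up $Y_1$ of a general rational point is del Pezzo. Blow up a general rational point of $Y_1$, and let $C=C_0-me_2$ be a $K_Z$-trivial curve. Case (iii) is impossible, since $c(C)=3$ would divide $C\cdot e_1=1$. So we are in case (ii). Write $C_0=D-ae_1$ with $D\in\Pic Y$. Then $a\ge0$ is even, $D^2=a^2$ and $-K_Y\cdot D=a+2$. The Hodge inequality $4a^2\le(a+2)^2$ gives $a\le2$, and anisotropy gives $a\ne0$. Hence $a=2$ and $D=-K_Y$. Finally $C^2=-4$, so $C$ is unique.

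\emph{Proof of (1) when $K_Y^2=3$.} We must exclude case (iii) for a general rational point $p$. Suppose that it occurs, with $C=-K_Y-3e$. As $c(C)=3$, we have $K_Y\cdot\Pic Y\subset3\Z$, which rules out $(\Dl_8,5)$. If $C$ splits over $\kk^s$, its components are conjugate, so each of them has intersection $1$ with $e$. This is case (i) over $\kk^s$, which we have avoided. So $C$ stays integral over $\kk^s$. Then $H^0(\Ol_C)$ is a purely inseparable cubic extension of $\kk$. The characteristic is $3$, and $K_Y\cdot\Pic(Y_{\kk^s})\subset3\Z$.

We claim that there is a birational morphism $Y_{\kk^s}\to\PP^2$. This is clear for $(\Dl_9,6)$. If $X$ has type $\Dl_6$, consider a link at a rational point of $X$, with exceptional curve $e_0$ and other end $Q$ of type $\Dl_8$. In turn $Q$ is linked to a plane through a $2$-point, which is separable, so $Q_{\kk^s}\simeq\PP^1\times\PP^1$. The row $(\Dl_8,3)$ shows that a fiber class $R$ of $Q_{\kk^s}$ satisfies $R\cdot e_0=1$. The class $N=R+e_0$ thus has $N\cdot e_0=0$, $N^2=1$ and $K\cdot N=-3$. Since $h^0(N)\ge3>h^0(R)$, some member of $|N|$ does not contain $e_0$, and so is disjoint from it. As $|R|$ is free, $|N|$ is free. It defines a birational morphism to $\PP^2$ which contracts $e_0$, and hence factors through $X_{\kk^s}$. This proves the claim.

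The degrees of the points blown up by $Y_{\kk^s}\to\PP^2$ are powers of $3$, are divisible by $3$, and add up to $6$. So these are two $3$-points. Both lie on $\PP^2$, since otherwise the strict transform of the first exceptional curve would be $K_Y$-trivial. The image of $C$ is a cubic through these two points, with a triple point at the image of $p$. It is irreducible over $\kk^s$, so over an algebraic closure it is supported on one line. Therefore the image of $p$ lies on the line through the two geometric points that support the $3$-points. This fails for general $p$.

\emph{Proof of (2).} Only finitely many curves on $Z$ have negative square and anticanonical degree at most $2$. Since $h^0(-K_Z)\ge3$, we can choose $\Gamma\in|-K_Z|$ through a rational point lying on none of them. A component $M$ of $\Gamma$ through this point has $M^2\ge0$. The Hodge index theorem and the parity of $M^2+K_Z\cdot M$ then exclude $-K_Z\cdot M\le1$. So $\Gamma-M$ consists of $K_Z$-trivial curves. If $\Gamma\neq M$, then by (1) we have $\Gamma=M+jC$ with $j\ge1$ and $C^2=-4$. This gives $M^2=2-4j^2<0$, a contradiction.
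\end{proof}

\begin{proposition}\label{p:step}
Assume that $\kk$ is infinite. Let $X,X'$ be standard del Pezzo models related by a link or by a sequence of elementary transformations. Then some plane near $X$ and some plane near $X'$ are at distance at most $4$.
\end{proposition}

\begin{proof}
\emph{Elementary transformations.} In type $\Cl_8$, the class $F$ is a ruling of every plane near $X$ or $X'$. In types $\Cl_5$ and $\Cl_6$, if the total degree is even we apply Proposition \ref{p:conic}.

Suppose that the total degree is odd. The generic fiber is then smooth, so we can perform an elementary transformation $X\rat X^+$ at a rational point. By Proposition \ref{p:conic}, a product of at most two involutions sends $X'$ to $X^+$. In particular $X^+$ is del Pezzo. The links from $X$ and $X^+$ end on models with ample generators $A=-K_X-F$ and $A^+=-K_{X^+}-F$. If $e$ and $e^+$ are the two exceptional curves of the elementary transformation, \eqref{eq:elm} gives
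\[
A-e=A^+-e^+ .
\]
In type $\Cl_5$ this is a common ruling of the planes near $X$ and $X^+$. In type $\Cl_6$ it is the class of lines of a plane near both. The total distance is at most $2+2$.

\emph{Easy links.} If one end is a conic bundle, or if $n=1$ or $n'=1$, then by definition some plane is near both ends. The link $(\Dl_9,3)$ is covered by Lemma \ref{l:rulings}(3). If $K_Y^2\le2$, one involution suffices by Proposition \ref{p:links}(1).

\emph{Remaining links.} As $(\Dl_5,2)$ is inverse to $(\Dl_8,5)$, we are left with the five links of Lemma \ref{l:general}. The points blown up by $Z\to Y$ lie neither on $E$ nor on $E'$, so they are rational points of both $X$ and $X'$. We apply Lemma \ref{l:geiser} to the class $D$ below, which in the last two rows is orthogonal to $-K_Y-2e_1-2e_2$. We compute $\sigma D=-D+(D\cdot K_Z)K_Z$ with Table \ref{tab:links}:
\[
\begin{array}{cccc}
\toprule
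\text{Link}&D&-K_Z\cdot D&\sigma D\\
\midrule
(\Dl_9,6)&A-e_1&2&A'-e_1\\
(\Dl_8,5)&A-e_1&3&A'-2e_1\\
(\Dl_6,3)&A-2e_1&4&A'-2e_1\\
(\Dl_8,4)&A-e_1-e_2&2&A'-e_1-e_2\\
(\Dl_6,2)&A-2e_1-e_2&3&A'-e_1-2e_2\\
\bottomrule
\end{array}
\]
In the first and fourth rows, $\sigma$ sends a ruling of a plane near $X$ to a ruling of a plane near $X'$, so the distance is at most $3$. In the second and fifth rows it sends a plane near $X$ to a plane near $X'$. The same holds in the third row, because $\sigma$ sends the model of type $\Dl_8$ with generator $A-2e_1$ to the one with generator $A'-2e_1$.
\end{proof}

\subsection{Proof of the upper bound}\label{sec:upper}

Let $f\in G$ have degree $d$, and join $\PP^2$ to $f\PP^2$ by models $X_0,\dots,X_r$ as in Proposition \ref{p:chain}. If $r=0$ then $\inv(f)\le5$, so assume $r\ge1$.

If $\kk$ is infinite, Proposition \ref{p:step} and Lemmas \ref{l:near} and \ref{l:rulings}(4) give
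\[
\inv(f)\le4r+12(r-1)+5\le12000\sqrt d .
\]

For finite fields we use the following consequence of the theorem of Lamy and Schneider.

\begin{lemma}\label{l:compact}
For each $d_0$, the number $I_\kk(d_0)$ is bounded independently of the perfect field $\kk$.
\end{lemma}

\begin{proof}
Otherwise, for each $N$ there are a perfect field $\kk_N$ and a map $g_N$ over $\kk_N$ with $\deg g_N\le d_0$ and $\inv(g_N)>N$. A non-principal ultraproduct $\kk^*$ of the $\kk_N$ is a perfect field. The $g_N$ and their inverses have degree at most $d_0$, so they define an element $g\in\Bir_{\kk^*}(\PP^2)$. By \cite[Theorem 1.1]{LS}, there is $M$ such that $g$ is a product of at most $M$ involutions of degree at most $M$. This is a first-order property of the coefficients of $g$. By \L o\'s's theorem it holds for infinitely many $g_N$, a contradiction.
\end{proof}

Now let $\kk$ be finite. Below, ``bounded'' means bounded by an absolute constant. It is enough to bound the distance between any plane near $X=X_i$ and any plane near $X'=X_{i+1}$.

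Call two del Pezzo models $S,S'$ \emph{adjacent} if $K_S\cdot K_{S'}\le12$. Each end of a link is adjacent to its middle surface, and $\F_0$ is adjacent to the planes near it. For nef classes $a,b,c$ with $b^2\ge1$, the Hodge index theorem gives
\[
a\cdot c\le2(a\cdot b)(b\cdot c).
\]
So two planes joined by a bounded chain of adjacent models differ by a map of bounded degree. By Lemma \ref{l:compact} they are at bounded distance. This applies to planes near the same model, near adjacent models, or near the two ends of a link.

There remain the elementary transformations. In type $\Cl_8$ we use Lemma \ref{l:rulings}(1). In types $\Cl_5$ and $\Cl_6$ with even total degree we use Proposition \ref{p:conic}. Suppose that the total degree is odd. The surface $X$ has $8-K_X^2\le3$ singular geometric fibers, and $\PP^1_\kk$ has at least two $3$-points. So the fiber over some $3$-point $v$ is smooth, and it has a $\kk(v)$-point since $\kk(v)$ is finite. This gives an elementary transformation $X\rat X^+$ of degree $3$. By Proposition \ref{p:conic}, a product of at most two involutions sends $X'$ to $X^+$. So $X^+$ is del Pezzo, and it is adjacent to $X$ because $K_X\cdot K_{X^+}=K_X^2+6$ by \eqref{eq:elm}. This finishes the proof of the upper bound in Theorem \ref{t:main}.\qed

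\section{A quasimorphism}\label{sec:lower}

In this last section we prove Theorem \ref{t:lower}. We first construct the maps $f_n$, and then a quasimorphism which vanishes on involutions and grows linearly on the $f_n$. We may and do assume that $\kk$ is an algebraically closed extension of the prime field $\kk_0$.

\subsection{Nine points on a nodal cubic}

Let $C$ be an irreducible nodal cubic over $\kk_0$ with a rational flex. Over $\kk$, identify its smooth locus and $\Pic^0(C)$ with $\kk^\times$, taking the flex as origin. Let $X\to\PP^2$ be the blow-up of nine distinct points $z_1,\dots,z_9\in\kk^\times$, with exceptional curves $e_i$. The strict transform of the cubic, still denoted by $C$, has class
\[
\delta=-K_X=3\ell-e_1-\dots-e_9 .
\]
This class is nef and $\delta^2=0$. Let $\delta^\perp$ be its orthogonal in $\Pic X$. The quotient $\delta^\perp/\Z\delta$ is the negative definite lattice $E_8$. Every \emph{root}, that is, every class of square $-2$ in $\delta^\perp$, is congruent modulo $\delta$ to some $e_i-e_j$ or $\pm(\ell-e_i-e_j-e_k)$, with distinct indices.

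Following \cite{Looijenga,Harbourne}, we consider the homomorphism given by restriction to $C$:
\[
\theta\colon\delta^\perp\to\kk^\times,\qquad a\ell+\sum a_ie_i\longmapsto\prod z_i^{a_i},
\]
and we put $\eta=\theta(\delta)$.

\begin{lemma}\label{l:nine}
One can choose $C$ and the $z_i$ so that $z_9$ and the set $\{z_1,\dots,z_8\}$ are defined over $\kk_0$, and
\begin{enumerate}
\item $\eta^2\ne1$;
\item no root is sent by $\theta$ into $\langle\eta\rangle$;
\item the group $\theta(\delta^\perp)/\langle\eta\rangle$ embeds in $\R/\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\kk_0=\Q$, take a cubic whose node has rational tangents, and take nine distinct prime numbers for the $z_i$. Then $\theta$ is injective, and the three properties follow.

If $\kk_0=\FF_p$, take the cubic $y^2+axy+bx^2=x^3$, where $t^2+at+b$ is irreducible. The Frobenius acts on its smooth locus by $z\mapsto z^{-p}$. Let $\zeta$ generate $\FF_{p^8}^\times$, and put
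\[
z_i=\zeta^{(-p)^{i-1}}\quad(1\le i\le8),\qquad z_9=1 .
\]
Then $\eta=\zeta^M$ with $M=(p^8-1)/(p+1)$. So $\eta$ has order $p+1\ge3$, which gives (1). The image of $\theta$ is finite cyclic, which gives (3).

For (2), and to see that the points are distinct, we must check that a signed sum of one, two or three distinct powers $(-p)^i$, with $0\le i\le7$, is not divisible by $M$. Multiplication by $-p$ shifts the exponents cyclically modulo $8$, so we can assume that they are all at most $5$. The sum is then a non-zero integer of absolute value at most $p^5+p^4+p^3<p^6<M$.
\end{proof}

We fix such a configuration, and set $\alpha=\ell-3e_9$. Then $\alpha\cdot\delta=0$ and $\alpha^2=-8$. The formula
\[
t_n(x)=x+n(x\cdot\delta)\,\alpha+\bigl(4n^2(x\cdot\delta)-n(x\cdot\alpha)\bigr)\,\delta
\]
defines an isometry of $\Pic X$, which fixes $\delta$ and commutes with the Galois action. The class $\ell_n=t_n(\ell)$ satisfies
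\begin{equation}\label{eq:ln}
\ell_n\cdot\ell=36n^2+1,\qquad\ell_n\cdot\delta=3,\qquad\ell_n\cdot\alpha=\ell\cdot\alpha-24n .
\end{equation}

\begin{lemma}\label{l:fn}
There is $f_n\in\Bir_{\kk_0}(\PP^2)$ with $f_n\ell=\ell_n$.
\end{lemma}

\begin{proof}
A curve whose class is a root would be disjoint from $C$, contradicting Lemma \ref{l:nine}(2). By adjunction and the Hodge index theorem, every curve orthogonal to $\delta$ therefore has class a positive multiple of $\delta$.

The class $t_n(e_i)$ is effective by Riemann--Roch, and has intersection $1$ with $\delta$. So $t_n(e_i)=\Gamma_i+j\delta$, where $j\ge0$ and $\Gamma_i$ is a curve with $\Gamma_i\cdot\delta=1$. Then $\Gamma_i^2=-1-2j$, and adjunction forces $j=0$. Thus the $\Gamma_i$ are nine disjoint $(-1)$-curves, and their union is defined over $\kk_0$. Contracting them gives a form of $\PP^2$ with a $\kk_0$-point, hence a plane over $\kk_0$. Its class of lines is $\frac13(\delta+\sum\Gamma_i)=\ell_n$.
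\end{proof}

\begin{lemma}\label{l:stabilizer}
If $g\in G$ fixes $\delta\in\Zl$, then $g\alpha\in\alpha+\Z\delta$.
\end{lemma}

\begin{proof}
Resolve $g\colon X\rat X$ by two morphisms $\pi_1,\pi_2\colon W\to X$. By assumption $\pi_1^*K_X=\pi_2^*K_X$, so the ramification divisors of $\pi_1$ and $\pi_2$ are linearly equivalent. Being exceptional they do not move, so they are equal. Hence $\pi_1$ and $\pi_2$ contract the same curves, and $g\in\Aut(X)$.

Since $\eta\ne1$, the curve $C$ is the only anticanonical divisor. So $g$ preserves $C$, and acts on $\Pic^0(C)$ by $z\mapsto z^{\pm1}$. It fixes $\eta$, and $\eta^2\ne1$. Thus $\theta\circ g=\theta$.

Let $w$ be the image of $g$ in the isometry group of $E_8$, which is the Weyl group. By Lemma \ref{l:nine}(3) and unimodularity, $\theta$ induces a $w$-invariant element of $\mathrm{Hom}(E_8,\R/\Z)=(E_8\otimes\R)/E_8$. Lift it to $\xi\in E_8\otimes\R$. Then $\xi$ is fixed by an element of the affine Weyl group with linear part $w$. By Lemma \ref{l:nine}(2), $\xi$ lies on no wall. The affine Weyl group acts freely on the set of alcoves \cite[VI, \S2]{Bourbaki}, so $w$ is trivial.
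\end{proof}

\subsection{An invariant differential form}

The group $G$ acts by isometries on
\[
\HH=\{x\in\Zl\otimes\R\mid x^2=1,\ x\cdot\ell>0\},
\]
where a tangent vector $v\in x^\perp$ has norm $\sqrt{-v^2}$. This space is a directed union of finite-dimensional real hyperbolic spaces, and all integrals below take place in one of them.

Distinct classes $\delta',\delta''$ in the orbit $G\delta$ are integral, primitive, isotropic and nef. So $\delta'\cdot\delta''$ is a positive integer. For $x\in\HH$, the Cauchy--Schwarz inequality in $x^\perp$ gives
\begin{equation}\label{eq:horoballs}
1\le\delta'\cdot\delta''\le2(x\cdot\delta')(x\cdot\delta'').
\end{equation}
Hence the horoballs $\{x\cdot\delta'<1/\sqrt2\}$ are pairwise disjoint. The smaller horoballs $B_{\delta'}=\{x\cdot\delta'\le1/2\}$ are then at mutual distance at least $\log2$.

Consider the functions
\[
h(x)=x\cdot\delta,\qquad u(x)=\frac{x\cdot\alpha}{x\cdot\delta}.
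\]
For a tangent vector $v$ at $x$, we have $dh(v)=v\cdot(\delta-hx)$ and $du(v)=v\cdot(\alpha-u\delta)/h$. The vectors $\delta-hx$ and $\alpha-u\delta$ lie in $x^\perp$, and have squares $-h^2$ and $-8$. Therefore
\[
\|dh\|=h,\qquad\|du\|=\sqrt8/h .
\]

Choose a smooth function $\rho\colon\R\to[0,1]$ with $|\rho'|\le5$, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. The form $\omega_\delta=\rho(h)\,du$ is supported in $B_\delta$. It is unbounded, but $d\omega_\delta=\rho'(h)\,dh\wedge du$ has norm at most $5\sqrt8$.

By Lemma \ref{l:stabilizer}, the stabilizer of $\delta$ changes $u$ only by additive constants, so it preserves $\omega_\delta$. We can thus define $\omega_{g\delta}=g_*\omega_\delta$, and
\[
\omega=\sum_{\delta'\in G\delta}\omega_{\delta'},\qquad
\Phi(x,y)=\int_{[x,y]}\omega,
\]
where $[x,y]$ is the oriented geodesic segment. The form $\omega$ is smooth and $G$-invariant, and $\|d\omega\|\le5\sqrt8$. A geodesic triangle has area at most $\pi$, and $5\sqrt8\,\pi<45$. So Stokes' formula gives
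\begin{equation}\label{eq:stokes}
|\Phi(x,y)+\Phi(y,z)-\Phi(x,z)|\le45 .
\end{equation}

\begin{proposition}\label{p:quasi}
The function $\varphi(g)=\Phi(\ell,g\ell)$ on $G$ satisfies
\[
\varphi(g^{-1})=-\varphi(g),\qquad
|\varphi(gg')-\varphi(g)-\varphi(g')|\le45,\qquad
|\varphi(f_n)|\ge8n-90 .
\]
\end{proposition}

\begin{proof}
The first two assertions follow from \eqref{eq:stokes}, since $\Phi$ is invariant and antisymmetric.

Let $y=\ell$ or $y=\ell_n$, so that $h(y)=3$. The geodesic ray from $y$ to $\delta$ consists of the points
\[
y_s=sy+\frac{1-s^2}{6s}\,\delta,\qquad0<s\le1 .
\]
Along this ray $u$ is constant, and $h(y_s)=3s$. If $\delta'\in G\delta$ differs from $\delta$, then $y\cdot\delta'$ and $\delta\cdot\delta'$ are positive integers. Hence
\[
y_s\cdot\delta'\ge\frac{5s+1/s}{6}\ge\frac{\sqrt5}{3}>\frac12 ,
\]
and the ray avoids $B_{\delta'}$. It follows that $\Phi(y,y_s)=0$.

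Let $x$ and $x_n$ be the points with $h=1/4$ on the rays from $\ell$ and $\ell_n$. The horoball $\{h\le1/4\}$ is convex, and on it $\omega=du$. By \eqref{eq:ln},
\[
\Phi(x,x_n)=u(\ell_n)-u(\ell)=-8n .
\]
Applying \eqref{eq:stokes} twice gives $|\Phi(\ell,\ell_n)+8n|\le90$.
\end{proof}

\subsection{Proof of Theorems \ref{t:lower} and \ref{t:main}}

The map $f_n$ of Lemma \ref{l:fn} has degree $36n^2+1$ by \eqref{eq:ln}. We apply Proposition \ref{p:quasi}.

The function $\varphi$ vanishes on involutions. So if $f_n$ is a product of $N$ involutions, then $8n-90\le45(N-1)$. This gives $N\ge8n/45-1\ge n/6-1$.

If $g^m=1$, then $m|\varphi(g)|\le45(m-1)$. If $g$ is a commutator, then $|\varphi(g)|\le3\cdot45$. So if $f_n$ is a product of $N$ such elements, then $8n-90\le45(4N-1)$, and $N\ge n/24-1$. This proves Theorem \ref{t:lower}.

Finally, given $d\ge1$, let $n\ge0$ be the largest integer with $36n^2+1\le d$. Then $36(n+1)^2\ge d$, so $n\ge\sqrt d/6-1$. For every field $\kk$ we obtain
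\[
I_\kk(d)\ge\frac n6-1\ge\frac{\sqrt d}{36}-2 .
\]
Together with \S\ref{sec:upper}, this proves Theorem \ref{t:main}.\qed

\end{document}
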